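\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand\M{\mathcal M}
\newcommand\R{\mathcal R}
\newcommand\F{\mathcal F}
\newcommand\E{\mathcal E}
\newcommand\Ss{\mathcal S}
\renewcommand\O{\mathcal O}
\newcommand\gl{\mathbf{GL}}
\newcommand\ssl{\mathbf{SL}}
\newcommand\oo{\mathbf{O}}
\newcommand\so{\mathbf{SO}}
\newcommand\Sp{\mathbf{Sp}}
\newcommand\m{\mathfrak m}
\newcommand\git{/\!\!/}
\newcommand\tp[1]{{}^t{#1}}
\newcommand\Fr{\mathrm{Fr}}
\DeclareMathOperator\Pf{Pf}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
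\DeclareMathOperator\Bil{Bil}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Alt{Alt}

\title[Orthogonal and symplectic bundles in arbitrary characteristic]{Moduli spaces of orthogonal and symplectic bundles in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Serman showed in characteristic zero that the moduli spaces of orthogonal and symplectic bundles on a curve $C$ of genus $g\geqslant2$ embed in the moduli space of vector bundles. We extend this to every characteristic other than $2$, and to families of curves. In characteristic $2$ we find all the cases in which the symplectic statement holds: rank $2$, rank $4$ when $C$ has no vanishing thetanull, and rank $6$ when $g=2$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$ of any characteristic $p$, and a connected smooth projective curve $C$ over $k$ of genus $g\geqslant2$. We write $\M_G$ for the moduli space of semi-stable $G$-bundles on $C$, of degree $0$ if $G=\gl_r$.

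For $p=0$, Serman \cite{Se,Se2} proved that the forgetful maps $\M_{\oo_r}\to\M_{\gl_r}$ and $\M_{\Sp_{2n}}\to\M_{\ssl_{2n}}$ are closed embeddings. His argument uses Luna's slice theorem, the exactness of invariants, and the generation of quiver invariants by traces. In positive characteristic, quiver invariants have been studied by Lopatin \cite{Lo}, and the singularities of moduli of vector bundles by Venkata Balaji and Mehta \cite{VM}. To our knowledge the embedding problem had remained open.

When $p=2$ a semi-stable orthogonal bundle may be unstable as a vector bundle (Pauly \cite{Pa}; see \ref{orth}), so that the orthogonal forgetful morphism does not exist for $r\geqslant3$. The symplectic one always exists. Recall that a \emph{vanishing thetanull} is a theta characteristic with at least two independent sections. We obtain the following answer.

\begin{theo}
{\rm(i)} If $p\neq2$, then $\M_{\oo_r}\to\M_{\gl_r}$ and $\M_{\Sp_{2n}}\to\M_{\ssl_{2n}}$ are closed embeddings. So is $\M_{\so_r}\to\M_{\ssl_r}$ for odd $r$; for even $r$ it embeds the quotient of $\M_{\so_r}$ by the change of orientation.

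{\rm(ii)} If $p=2$, then $\M_{\Sp_{2n}}\to\M_{\ssl_{2n}}$ is finite and injective. It is a closed embedding if and only if
\begin{itemize}
\item $n=1$, or
\item $n=2$ and $C$ has no vanishing thetanull, or
\item $n=3$ and $g=2$.
\end{itemize}

{\rm(iii)} For a smooth family of curves over an excellent ring containing $1/2$, the relative moduli spaces $\M_{\oo_r}$ and $\M_{\Sp_{2n}}$ commute with base change, and embed in $\M_{\gl_r}$ and $\M_{\gl_{2n}}$.
\end{theo}

The first section deals with finiteness and injectivity. The second one describes the semi-invariants of a system of bilinear forms by Pfaffians. In the third one we replace \'etale slices by a filtration of the local rings; then (i) and (iii) come from the fact that the square of a Pfaffian is a determinant. The last two sections treat $p=2$. In the fourth we construct infinitesimal families which the forgetful map contracts. In the fifth we attach to a contracted tangent vector a bundle whose Frobenius pull-back has a section, and rule out this bundle in the cases listed in (ii).

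\section{Finiteness and injectivity of the forgetful map}

\subsection{}\label{setup}
Let $H$ be $\Sp_r$, or $\oo_r$ if $2$ is invertible. A form \emph{of type $H$} is an alternating, respectively symmetric, bilinear form. An $H$-bundle is semi-stable if and only if its vector bundle is: a maximal destabilizing subbundle $F$ satisfies $\Hom(F,F^*)=0$, hence is isotropic.

Here and in \ref{finite}, $C$ may be a family over an excellent ring. The projective scheme $\M=\M_{\gl_r}$ is a quotient $X\git\Gamma$, where $X$ is a smooth open subscheme of a Quot scheme, $\Gamma$ is a general linear group, and $X\to\M$ is affine \cite{La}. The non-degenerate forms of type $H$ on the universal bundle $\E$ are parametrized by a scheme $Y$, affine over $X$. It is smooth over the base, because the stack of $H$-bundles is. The moduli space $\M_H=Y\git\Gamma$ is affine and of finite type over $\M$ \cite{Ses}.

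\begin{prop}\label{finite}
The morphism $\M_H\to\M$ is finite.
\end{prop}

\begin{proof}
We check that $\M_H$ is proper, by a standard lattice argument. Take a discrete valuation ring with uniformizer $\pi$, and a semi-stable $H$-bundle on the generic fibre, with form $b$. By \cite{Lt} its vector bundle has a semi-stable model $E$. Through $b$, the dual $E^*$ is another model, and we may assume $E\subset E^*$.

Iterated extensions of semi-stable bundles of degree $0$ on the special fibre form an abelian category $\mathcal T$, which contains $E^*/E$. Any model $E'\supset E$ with $E'/E\in\mathcal T$ is semi-stable, since $E'/\pi E'\in\mathcal T$. Choose $E$ so that $E^*/E$ has minimal length, and let $\pi^m$ be the least power killing it. If $m\geqslant2$, then $b$ is still integral on $E+\pi^{m-1}E^*$, against minimality. So $\pi E^*\subset E$. After adjoining $\sqrt\pi$, the model $E+\sqrt\pi E^*$ is semi-stable and self-dual.
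\end{proof}

\subsection{}\label{fibre}
We return to the field $k$. A stable subbundle $F$ of degree $0$ of a semi-stable $H$-bundle is either an orthogonal summand or isotropic. In the second case the $H$-bundle degenerates to $(F\oplus F^*)\perp F^\perp/F$. So every point of $\M_H$ is represented by a form on a polystable bundle
$$E=\bigoplus_iF_i\otimes V_i ,$$
where the $F_i$ are stable and pairwise non-isomorphic. Put $m_i=\dim V_i$ and $G=\mathrm{Aut}(E)=\prod\gl(V_i)$. Choose perfect pairings $\beta_i\colon F_i\otimes F_{\bar\imath}\to\O$ with $\beta_{\bar\imath}=\pm\tp\beta_i$. The forms of type $H$ on $E$ are written $b=\sum\beta_i\otimes b_i$, and make up a vector space $\overline B$. It has one summand $\Bil(V_i,V_{\bar\imath})$ for each pair $i\neq\bar\imath$, and one summand $\Sym(V_i)$ or $\Alt(V_i)$ for each $i=\bar\imath$. These symbols denote spaces of bilinear, symmetric and alternating forms. For $p=2$ the summand is $\Alt(V_i)$ exactly when $\beta_i$ is not alternating.

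The group $G$ has a dense orbit in $\overline B$. The fibre of $Y\to X$ at $E$ is the open subset $B\subset\overline B$ where $\Delta=\prod_i\det b_i$ does not vanish. Since $B$ is irreducible, \ref{finite} shows that its image in $\M_H$ is a single point $q$. Hence \emph{the map $\M_H\to\M$ is injective}.

\section{Invariant theory of systems of bilinear forms}

\subsection{}
Modules with a good filtration have no higher cohomology and are stable under tensor products \cite[II.4]{Ja}. A morphism between two of them which is onto on highest weight vectors is onto, and its kernel has a good filtration; this is seen on the canonical filtration by highest weights. We call it a \emph{good surjection}. Tensor products of good surjections are good surjections.

A \emph{space of forms} is a finite direct sum $W$ of $G$-modules $\Bil(V_i,V_j)$, $\Sym(V_i)$ and $\Alt(V_i)$. The projections on the summands are its \emph{coordinates}; those of the third kind are \emph{alternating}. We view them as forms on $V=\bigoplus V_i$. A linear map $\Sigma\colon W\to\Alt(V\otimes k^m)$ is \emph{admissible} if
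$$\Sigma=\sum_x\bigl(x\otimes t_x-\tp x\otimes\tp t_x\bigr)+\sum_yy\otimes t'_y ,$$
where $x$ runs over the coordinates, $y$ over the alternating ones, and $t_x$, $t'_y$ are scalar $m\times m$ matrices with $t'_y$ symmetric.

For $p\neq2$ the next statement is a form of Sam's theorem \cite[Theorem 2.4]{Sa}; see also \cite{LZ,Ar}. We need it for $p=2$ as well, and prove it by the method of Donkin \cite{Do}.

\begin{prop}\label{fft}
The algebra $k[W]$ has a good filtration. Its semi-invariants of weight $\prod_i\det_{V_i}^m$ are spanned by the Pfaffians of the admissible maps $W\to\Alt(V\otimes k^m)$.
\end{prop}

\begin{proof}
The algebras $k[\Bil(V_i,V_j)]$, $k[\Sym(V_i)]$ and $k[\Alt(V_i)]$ have good filtrations \cite{DP,ABW,Bo}. As in characteristic zero, their highest weight vectors are therefore the products of leading minors, or of leading Pfaffians in the last case. (For $\Bil(V_i,V_i)$ we first let two copies of $\gl(V_i)$ act, and then restrict to the diagonal.) So products of minors and Pfaffians define a good surjection onto $k[W]$ from a direct sum of tensor products of exterior powers of the $V_i$.

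Let $\Sigma'$ be the orthogonal sum of many copies of each of the alternating forms $\left(\begin{smallmatrix}0&x\\-\tp x&0\end{smallmatrix}\right)$ and $y$. It lives on a space $V'=\bigoplus V_i\otimes k^{n_i}$. By the above, in any given degree and with enough copies,
$$\Lambda^{2d}V'\to k[W]_d,\qquad v_1\wedge\dots\wedge v_{2d}\mapsto\Pf\bigl(\Sigma'(v_a,v_b)\bigr)$$
is a good surjection. Semi-invariants thus lift to $\bigotimes_i\Lambda^{mm_i}(V_i\otimes k^{n_i})$.

By the skew Cauchy filtration \cite[III.2]{ABW}, the $\ssl(V_i)$-invariants of the $i$-th factor form the Weyl module of $\gl_{n_i}$ whose highest weight has $m$ parts equal to $m_i$. This module is generated by its highest weight line $\Lambda^{mm_i}(V_i\otimes k^m)$. Hence the semi-invariants are spanned by the Pfaffians of the pull-backs of $\Sigma'$ along linear maps $k^m\to k^{n_i}$. These pull-backs are admissible.
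\end{proof}

\section{Local study of the forgetful map}

We use the following finiteness theorem \cite{FK,vdK}. If $\Gamma$ acts on an algebra $R$ of finite type over a noetherian ring, and $L$ is a finite equivariant $R$-module, then $R^\Gamma$ is of finite type and each $H^i(\Gamma,L)$ is a finite $R^\Gamma$-module. It yields a variant of the theorem on formal functions.

\begin{lemma}\label{formal}
Let $I\subset R$ be an invariant ideal with $H^i(\Gamma,I^d/I^{d+1})=0$ for all $i>0$ and $d\geqslant0$. Let $\m\supset I^\Gamma$ be a maximal ideal of $R^\Gamma$. Then $H^i(\Gamma,I^d)_\m=0$ for all $i>0$ and $d\geqslant0$, and every power of $\m$ contains some $(I^d)^\Gamma$.
\end{lemma}

\begin{proof}
The algebra $\bigoplus_e(I^e)^\Gamma$ is of finite type, whence the last assertion. The module $\bigoplus_{e\geqslant d}H^i(\Gamma,I^e)$ is finite over it. So for large $e$ the image of $H^i(\Gamma,I^e)\to H^i(\Gamma,I^d)$ lies in $\m H^i(\Gamma,I^d)$. This map is onto by hypothesis, and Nakayama's lemma applies.
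\end{proof}

\subsection{}\label{normal}
Let $E$ be as in \ref{fibre}. Replace $X$ and $Y$ by the preimages of an affine neighbourhood of $[E]$, and let $I$ be the ideal of the closed orbit $\Gamma/G\subset X$ of $E$. The normal space to this orbit is
$$T=\Ext^1(E,E)=\bigoplus_{i,j}\Ext^1(F_i,F_j)\otimes\Hom(V_i,V_j).$$
The maps $V_i\to V_j$ obtained from $\xi\in T$ by linear forms on $\Ext^1(F_i,F_j)$ are called the \emph{arrows} of $\xi$.

The ideal $I\O_Y$ defines the smooth subscheme $\Gamma\times^GB$. Its normal space at $b$ consists of the first order deformations $\xi\in T$ along which $b$ extends. Let $K$ be the kernel of the map induced on $H^1(E^*\otimes E^*)$ by the surjection $z\mapsto z\pm\tp z$ onto the sheaf of forms of type $H$. The normal bundle over $B$ is then
$$N=\{(b,\xi)\in B\times T: b\xi\in K\}\simeq B\times K .$$

\subsection{}\label{K}
\emph{The module $K$ is a space of forms, and its coordinates are products of some $b_j$ with an arrow of $\xi$.} Indeed, a pair $i\neq j$ contributes $H^1(F_i^*\otimes F_j^*)\otimes\Bil(V_i,V_j)$. For the diagonal part put $F=F_i$ and $W=H^1(F^*\otimes F^*)$, with its transposition $\tau$. If $p\neq2$, the two eigenspaces of $\tau$ contribute copies of $\Sym(V_i)$ and $\Alt(V_i)$.

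If $p=2$, let $W_0$ be the kernel of $W\to H^1(\Lambda^2F^*)$, so that $(1+\tau)W\subset W_0\subset W^\tau$. In a basis of $V_i$, the diagonal part consists of the matrices $(w_{ab})$ over $W$ with $w_{ba}=\tau w_{ab}$ and $w_{aa}\in W_0$. Choose a basis of $W$ made of pairs $(w,\tau w)$, of elements of $W_0$, and of lifts of a basis of $W^\tau/W_0$. They contribute copies of $\Bil(V_i,V_i)$, $\Sym(V_i)$ and $\Alt(V_i)$ respectively. The sequence $0\to\Lambda^2F^*\to F^*\otimes F^*\to S^2F^*\to0$ gives
\begin{equation}\label{alt}
W^\tau/W_0\simeq\mathrm{coker}\bigl(H^0(F^*\otimes F^*)\to H^0(S^2F^*)\bigr).
\end{equation}
When $F$ has a symplectic form $\beta$ this reads as follows. If $w\in W^\tau$, then $\beta$ extends to a bilinear form $\beta_\varepsilon$ on the first order deformation $F_\varepsilon$ of class $\beta^{-1}w$, and $\beta_\varepsilon(v,v)=\varepsilon Q(v)$, where the quadratic form $Q$ is the image of $w$.

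\subsection{}\label{graded}
Let $\R_0=\O_{\M,[E]}$ and $\R=\O_{\M_H,q}$. Filter both rings by the ideals $\F^d$ generated by the invariants lying in $I^d$, respectively $I^d\O_Y$. The graded algebras of $k[X]$ and $k[Y]$ are induced from the $G$-algebras $k[T]$ and $k[N]=k[\overline B\oplus K][1/\Delta]$. These have no higher cohomology, by the Cauchy filtration and by \ref{fft}. As $\Gamma/G$ is affine, \ref{formal} applies. The filtrations therefore define the usual topologies, and
\begin{equation}\label{gr}
\gr\R_0=k[T]^G,\qquad\gr\R=k[N]^G .
\end{equation}
Letting $E$ vary, we also find that $k[X]$ and $k[Y]$ have no higher $\Gamma$-cohomology.

An element of $k[N]^G$ has the form $f/\Delta^{m/2}$, with $m$ even and $f$ a semi-invariant as in \ref{fft}. Write an admissible map on $\overline B\oplus K$ as $\Sigma_0+\Sigma_1$, according to the two summands. For a general one, $\Pf\Sigma_0$ is a non-zero multiple of $\Delta^{m/2}$, by \ref{fft} and the existence of a dense orbit in $\overline B$. Hence $k[N]^G$ is spanned by the functions
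\begin{equation}\label{u}
u_\Sigma=\Pf(\Sigma_0+\Sigma_1)/\Pf\Sigma_0\qquad(m\text{ even},\ \Pf\Sigma_0\neq0).
\end{equation}

\begin{prop}\label{odd}
If $p\neq2$, then $\M_H\to\M$ is a closed embedding.
\end{prop}

\begin{proof}
The blocks of $\Sigma_0$ are tensor products of the $b_j$ with invertible scalar matrices. By \ref{K}, those of $\Sigma_0^{-1}\Sigma_1$ are sums of tensor products of arrows of $\xi$ with scalar matrices. So $u_\Sigma^2=\det(1+\Sigma_0^{-1}\Sigma_1)$ lies in the image of $k[T]^G$, which is a graded subalgebra. Since $u_\Sigma$ has constant term $1$ and $2$ is invertible, induction on the degree shows that all its homogeneous components lie there too.

Thus $\gr\R_0\to\gr\R$ is onto, and so is the cotangent map at $q$. A finite, injective and unramified morphism of $k$-varieties is a closed embedding.
\end{proof}

\subsection{}\label{sl}
The determinant $X\to\mathrm{Pic}^0(C)$ is smooth, so its fibre over $\O$ is locally cut out by a regular sequence of invariants. By the Koszul complex and the vanishing in \ref{graded}, $\M_{\ssl_r}$ is a closed subscheme of $\M$, for every $p$. It is therefore immaterial which of the two is taken as target.

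For $p\neq2$, the orientations form an \'etale double cover of an open and closed subset of $Y$. So the quotient of $\M_{\so_r}$ by the change of orientation is open and closed in $\M_{\oo_r}$. For odd $r$ this involution is trivial, because $-1$ reverses orientations. This proves part (i) of the Theorem.

\subsection{}\label{families}
Consider a family over an excellent ring $\Lambda$. Let $R$ be the algebra of the preimage, in $X$ or $Y$, of an affine open subset of $\M$; it is flat over $\Lambda$. The functor $L\mapsto H^1(\Gamma,R\otimes_\Lambda L)$ is half exact, and sends finite $\Lambda$-modules to finite $R^\Gamma$-modules. It vanishes on the residue fields of $\Lambda$ by \ref{graded}. After localizing at a prime of $R^\Gamma$, noetherian induction and Nakayama's lemma show that it vanishes identically. Hence $L\mapsto(R\otimes L)^\Gamma$ is exact, and equals $R^\Gamma\otimes L$.

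So $\M$ and $\M_H$ commute with base change, and so does the coherent cokernel of $\O_\M\to\O_{\M_H}$. Part (iii) follows from \ref{odd}. As $\M$ is proper, we also see that, for $H=\Sp_r$ and any $\Lambda$, \emph{the fibres on which $\M_H\to\M$ is not an embedding form a closed subset of the base}.

\section{Ramification in characteristic two}

From now on $p=2$ and $H=\Sp_{2n}$. We prove here the ``only if'' part of (ii).

\subsection{}\label{frob}
Let $\Fr$ be the absolute Frobenius of $C$ and $P=\Fr_*\O$, so that $\Hom(M,P)=H^0(\Fr^*M^*)$. This is the space of quadratic forms on $M$ with zero polar form. The line bundle $\theta=P/\O$ is a theta characteristic \cite[\S4]{Ra}. The letter $\eta$ will always denote a line bundle with a trivialization of $\eta^2$; the theta characteristics are the $\theta\otimes\eta$.

Write $\xi\mapsto\xi^2$ for the Frobenius map $H^1(\eta)\to H^1(\O)$. Since $\eta\otimes P\simeq P$,
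\begin{equation}\label{ker}
\text{its kernel has dimension $h^0(\theta\otimes\eta)-1$ if $\eta\not\simeq\O$, and $h^0(\theta)$ if $\eta\simeq\O$.}
\end{equation}
If $\eta=\O(D)$ and $2D=\mathrm{div}f$, put $\alpha_\eta=df/f$. The map $\eta\mapsto\alpha_\eta$ is an injective homomorphism to the regular forms fixed by the Cartier operator. In particular two distinct non-zero $\alpha_\eta$ are linearly independent. For the Serre pairing,
\begin{equation}\label{res}
\langle\xi^2,\alpha_\eta\rangle=0\ \text{ for }\xi\in H^1(\eta),\qquad\langle\xi^2,\alpha_\eta\rangle=\langle\xi,\alpha_\eta\rangle^2\ \text{ for }\xi\in H^1(\O).
\end{equation}
The first formula holds because $h^2f\,\alpha_\eta=d(h^2f)$ has no residues. The second is the adjunction between Frobenius and the Cartier operator.

We fix a cover of $C$ by two affine open sets $U_0,U_1$, and denote by $\epsilon$ the standard symplectic form on $k^2$.

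\begin{lemma}\label{double}
The pull-back of a local function along $\M_{\gl_n}\to\M_{\gl_{2n}}$, $F\mapsto F\otimes k^2$, is the square of a local function.
\end{lemma}

\begin{proof}
Let $F$ be stable. The invariant linear forms on $\Ext^1(F,F)\otimes\End(k^2)$ factor through the trace, so they vanish on $\xi\otimes1$. By \eqref{gr} the pull-back has zero differential on the dense stable locus. It is thus a square in the function field, and $\M_{\gl_n}$ is normal.
\end{proof}

\begin{prop}\label{neg1}
Let $\eta_1,\dots,\eta_l$ be distinct. Suppose that there are classes $\xi_{ij}=\xi_{ji}\in H^1(\eta_i\otimes\eta_j)$, $i\neq j$, not all zero, with $\sum_j\xi_{ij}^2=0$ for every $i$. Then $\M_{\Sp_{2n}}\to\M$ is not an embedding for $n\geqslant l$.
\end{prop}

\begin{proof}
Let $\beta$ be the diagonal form on $F=\bigoplus\eta_i$. Represent $(\xi_{ij})$ by a self-adjoint endomorphism $\xi$ of $F$ over $U_0\cap U_1$, with zero diagonal. By hypothesis the diagonal of $\xi\circ\xi$ equals $d_0-d_1$, with $d_a$ diagonal and regular on $U_a$. Let $\zeta$ be the strictly upper triangular part of $\xi\circ\xi$. Over $k[t]/(t^3)$, the automorphism $\gamma=1+t\xi+t^2\zeta$ satisfies $\gamma^*\gamma=1+t^2(d_0-d_1)$. So it glues the symmetric forms $\beta(1+t^2d_a)$, and defines a deformation $(F_t,\beta_t)$. The bundle $E_t=F_t\otimes k^2$ is symplectic for $\beta_t\otimes\epsilon$.

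The invariant linear forms on $\Ext^1(F,F)$ vanish on $\xi$. Hence a function vanishing at $[F]$ takes on $F_t$ a value in $(t^2)$. By \ref{double}, the family $E_t$ is constant in $\M$.

On the other hand, choose an arrow $x\colon V_i\to V_j$ whose value on $\xi\otimes1$ is a non-zero scalar $c$. By \eqref{gr}, the invariant $\det(x)\Pf(b_j)/\Pf(b_i)$ lifts to an element of $\F^2\R$. Its value on $E_t$ is $c^2t^2$. So $E_t$ is not constant in $\M_H$.

For $n>l$, add to $E_t$ a constant symplectic bundle with no stable factor in common with $F$. Both arguments are unchanged.
\end{proof}

\begin{prop}\label{neg2}
If $h^0(\theta)\geqslant2$, then $\M_{\Sp_4}\to\M$ is not an embedding.
\end{prop}

\begin{proof}
The bundle $F=\Fr_*\theta^{-1}$ has trivial determinant, hence a symplectic form $\beta$. It is stable, since a line subbundle $L$ gives a non-zero map $L^2\to\theta^{-1}$. As $\Hom(F,P)$ contains $H^0(\theta)$, there are two independent quadratic forms $Q_1,Q_2$ on $F$ with zero polar form. Write $Q_j(v)=\beta_{j,a}(v,v)$ on $U_a$, with $\beta_{j,a}$ symmetric.

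We work over $k[t_1,t_2]/(t_1^2,t_2^2)$, with maximal ideal $\mathfrak n$. The symmetric forms $\beta+t_1\beta_{1,a}+t_2\beta_{2,a}$, for $a=0,1$, have the same diagonal. Squares vanish in $\mathfrak n$, so an automorphism congruent to $1$ modulo $\mathfrak n$ preserves this diagonal. Since alternating forms on $U_0\cap U_1$ can be written $z+\tp z$, we find, order by order, such an automorphism carrying one form to the other. We obtain a deformation $(F_t,\beta_t)$, whose two first order classes correspond to $Q_1$ and $Q_2$ under \eqref{alt}.

By \ref{double}, $E_t=F_t\otimes k^2$ is constant in $\M$. By \ref{K}, we may choose two alternating coordinates $y_1,y_2$ of $K$ taking the values $t_1\epsilon$ and $t_2\epsilon$ on its first order class. A lift of the invariant $\Pf(y_1)\Pf(y_2)/\det b$ takes on $E_t$ the value $t_1t_2\neq0$.
\end{proof}

\subsection{}
Suppose that $h^0(\theta\otimes\eta)\geqslant2$. Then $\M_{\Sp_4}\to\M$ is not an embedding: use \ref{neg2} if $\eta\simeq\O$, and \eqref{ker} and \ref{neg1} with $l=2$ otherwise.

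There remain the cases $n\geqslant3$, $g\geqslant3$ and $n\geqslant4$, $g=2$. Ordinary curves are dense in the moduli space of curves \cite{Ko}, so by \ref{families} we may assume $C$ ordinary. There are then $2^g$ bundles $\eta$. Choose $l$ of them, and consider the semi-linear map
$$\bigoplus_{i<j}H^1(\eta_i\otimes\eta_j)\to H^1(\O)^l,\qquad(\xi_{ij})\mapsto(z_i),\quad z_i=\sum_j\xi_{ij}^2 .$$
Its image satisfies $\sum z_i=0$ and, by \eqref{res}, $\sum\langle z_i,\alpha_{\eta_i}\rangle=0$. These are $g+1$ independent conditions. So the kernel is non-zero as soon as
$$\tbinom l2(g-1)>(l-1)g-1 .$$
This holds for $l=3$, $g\geqslant3$ and for $l=4$, $g=2$. We conclude by \ref{neg1}.

\begin{rem}\label{orth}
Let $F=\Fr_*\theta^{-1}$. With the determinant as quadratic form, $\mathfrak{sl}(F)$ and $\mathcal End(F)$ are semi-stable $\so_3$- and $\so_4$-bundles, since they come from $F$ and $(F,F)$ through central isogenies. They are unstable as vector bundles, because $\mathfrak{sl}(F)/\O\simeq\Fr^*F$ maps onto $\theta^{-1}$. Adding trivial hyperbolic planes gives examples in every rank $r\geqslant3$; compare \cite{Pa}.
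\end{rem}

\section{Symplectic bundles of rank four and six}

As $\Sp_2=\ssl_2$, it remains to treat the following situation, assumed throughout this section: \emph{$p=2$, the curve $C$ has no vanishing thetanull, and either $n=2$, or $n=3$ and $g=2$.} (A curve of genus $2$ never has a vanishing thetanull.)

Let $E$ be as in \ref{fibre}, and let $\m$ be the maximal ideal of $\widehat\R$. We fix a derivation $D\colon\widehat\R\to k$ which kills $\widehat\R_0$, and we must show that $D=0$. We call $F_i$ \emph{repeated} if $m_i\geqslant2$.

\begin{lemma}\label{geom}
{\rm(a)} If $F$ is a self-dual stable bundle of rank at most $n$, then $h^0(S^2F^*)\leqslant1$.

{\rm(b)} Let $g=2$, and let $F$ be stable of rank $2$ and degree $0$ with $\Hom(F,P)\neq0$. Then $\Fr^*$ is injective on $\Ext^1(F,\O)$.
\end{lemma}

\begin{proof}
Line subsheaves of $P$ have degree $\leqslant0$. So if $F$ is stable of rank $2$ and degree $0$, every non-zero map $F\to P$ is injective.

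(a) The case of rank $1$ is clear. In rank $2$, the determinant is a quadratic map from $\Hom(F,P)$ to $H^0(\theta\otimes\det F^*)$ with no non-trivial zero. The target has dimension at most $1$, hence so has the source. Suppose now that $F$ has a quadratic form with non-zero polar form. Its isotropic lines define a connected \'etale double cover $\pi$, with $F=\pi_*L$, $\deg L=0$ and $\pi^*F=L\oplus L^{-1}$. A section of $\Fr^*F^*$ would force $L\simeq L^{-1}$, and then $\End F=\Hom(\pi^*F,L)$ would have dimension $2$. So $h^0(\Fr^*F^*)=0$ in this case. This settles rank $2$.

Now let $g=2$. Then $\deg P=1$, and proper subsheaves of $P$ have degree $\leqslant0$. Let $M$ have rank $3$ and degree $0$. A pencil of maps $M\to P$ defines a map $M\to P\boxtimes\O(1)$ on $C\times\mathbb P^1$. By Porteous' formula its degeneracy scheme, if finite, has length $(c_1^2-c_2)(P\boxtimes\O(1))=3$. If $M$ is stable, every non-zero map $M\to P$ is onto, so there is no such pencil. Moreover $H^0(\Lambda^2M^*)=0$, since a non-zero alternating form would be non-degenerate. This proves (a).

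(b) Let $0\to\O\to M\to F\to0$ be a non-split extension killed by $\Fr^*$. The inclusion $\O\to P$ extends to a map $f_1\colon M\to P$. Let $f_0$ be the composite $M\to F\to P$. The kernel of a non-surjective map $M\to P$ has degree $0$, and $\O$ is the only non-trivial proper subbundle of degree $0$. So $f_0$ is the only non-surjective member of the pencil spanned by $f_0$ and $f_1$. Its cokernel $P/F$ has length $1$, and is generated by the section $1$ because $H^0(F)=0$. As $f_0+tf_1$ sends $1$ to $t$, the degeneracy scheme is one reduced point. This contradicts the count above.
\end{proof}

A repeated factor is a line bundle, or is self-dual of rank at most $n$. So it has at most one quadratic form up to scalars. Choose a point $x\in C$ such that, whenever $h^0(S^2F_i^*)=1$, the quadratic form of $F_i$ does not vanish at $x$.

\subsection{}\label{algebra}
Let $\mathcal A$ be the abelian category of iterated extensions of the $F_i$, and $A$ the algebra of endomorphisms of the functor $M\mapsto M_x$. It is linearly compact, and $\mathcal A$ is equivalent to the category of finite-dimensional discrete $A$-modules \cite[2.14]{DM}. If $J$ is its radical, then $A=\varprojlim A/J^d$ and
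$$A/J=\prod_i\End(F_{i,x}),\qquad J/J^2=\bigoplus_{i,j}\Hom(F_{i,x},F_{j,x})\otimes\Ext^1(F_i,F_j)^* .$$
Duality of bundles gives an anti-involution $a\mapsto a^*$ of $A$.

The universal bundle modulo $I^d$, viewed as a sheaf on $C$, is a union of objects of $\mathcal A$. So $A$ acts equivariantly on the $I$-adic completion of $\E_x$, over $X$ and over $Y$; the leading terms of the elements of $J$ are given by the arrows. The coefficients $\sigma_j(a)$ of the characteristic polynomial of $a$ lie in $\widehat\R_0$. Over $Y$, the element $a^*$ acts as the adjoint of $a$ for the symplectic form $\omega$ of $\E_x$. A primitive idempotent $e$ belongs to one of the $F_i$, and $e\E_x$ has rank $m_i$; we call $m_i$ the \emph{rank} of $e$.

Let $\Ss_m\subset M_m(A)$ be the linear span of the matrices $u^*u$. It contains every $z+z^*$, and is stable under $s\mapsto u^*su$. For $s\in\Ss_m$ the form $\omega(\cdot,s\,\cdot)$ on $\E_x^m$ is alternating. Let $\Pf(s)\in\widehat\R$ be its Pfaffian divided by that of $\omega$. For $s\in\Ss_1$ and $a\in A$ put
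$$\Pf(1+ts)=\sum_j\pi_j(s)t^j,\qquad\phi(a)=\pi_1(a^*a)=\langle\omega,(\Lambda^2a)\omega^\vee\rangle ,$$
where $\omega^\vee$ is the bivector dual to $\omega$. The following identities hold over $\mathbb Z$, as one checks over $\mathbb Q$ from $\Pf^2=\det$:
\begin{equation}\label{id}
\begin{gathered}
\phi(a^*)=\phi(a),\qquad\pi_1(z+z^*)=\tr z,\qquad\phi(a+c)=\phi(a)+\phi(c)+\tr(a^*c),\\
\pi_2(a+a^*)=\sigma_2(a)-\phi(a).
\end{gathered}
\end{equation}
Also $\phi(J^d)\subset\F^{2d}$. Hence the formula
$$\mu(a)^2=D\phi(a)$$
defines a continuous linear form $\mu$ on $A$, with $\mu(a^*)=\mu(a)$.

\begin{lemma}\label{gen}
{\rm(a)} If $\mu=0$, then $D=0$.

{\rm(b)} Suppose that the repeated factors are line bundles and that $\mu(J^{d+1})=0$. Then $\mu(a)=0$ whenever $a+a^*\in J^{d+1}$.
\end{lemma}

\begin{proof}
(a) Choose a primitive idempotent $e_i$ for each $i$. Each coordinate of $\overline B$, respectively $K$, is the leading term of a pairing $\omega(\cdot,z\,\cdot)$ on $e_i\E_x\times e_j\E_x$, with $z$ in $e_i^*Ae_j$, respectively $e_i^*Je_j$.

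We claim that for an alternating coordinate one can take $z\in\Ss_1$. Such a coordinate occurs only if $F_i$ is repeated and has a quadratic form $Q\neq0$; then $F_i$ is self-dual. Choose $e_i$ so that $Q$ does not vanish on the line $e_iF_{i,x}$. If $\beta_i$ is not alternating, $Q$ is its diagonal. The only alternating coordinate is then $b_i$, by \eqref{alt}, and a multiple of $e_i^*e_i$ lifts it. If $\beta_i$ is alternating, then $e_i^*e_i\in J$, and there is one alternating coordinate $y$. In the notation of \ref{K}, the leading term of $e_i^*e_i$ is given by a linear form $\ell$ on $W$. Its values on $K$ are alternating, so $\ell(W_0)=0$. The relation $\beta_\varepsilon(v,e_i^*e_iv)=\varepsilon Q(e_iv)$ shows that $\ell(W^\tau)\neq0$. The linear forms killing $W^\tau$ are those of the form $\ell'+\ell'\tau$. So $y$ is lifted by some $c\,e_i^*e_i+z+z^*$ with $c\in k$ and $z\in e_i^*Je_i$. This proves the claim.

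Therefore $\Sigma_0$ and $\Sigma_1$ in \eqref{u} are the leading terms of alternating forms $s_0,s_1$ on $\bigoplus(e_i\E_x)^m$, given by matrices in some $\Ss_{m'}$. The coefficient of $t^d$ in $\Pf(s_0+ts_1)/\Pf(s_0)$ lifts the component of degree $d$ of $u_\Sigma$. So these ratios, for $t\in k$, span a dense subspace of $\widehat\R$. Add to both forms a hyperbolic form $z+z^*$ on $\bigoplus(e_i\E_x)^{m(\mathrm{rk}F_i-1)}$, which exists since $m$ is even. The ratio is unchanged, and the underlying module becomes $\E_x^m$. It thus suffices to prove that $D\Pf(s)=0$ for $s\in\Ss_m$.

For general $t\in k$, Gaussian elimination gives $s+t=u^*\mathrm{diag}(s_1,\dots,s_m)u$, with $u$ unipotent and $s_j\in\Ss_1$. So we may take $m=1$. The space $\Ss_1$ is spanned by the $a^*a$ with $a$ invertible, and we must consider the coefficients of the form $\Pf(\sum t_ja_j^*a_j)$, of degree $n\leqslant3$. Up to renumbering, its monomials are $t_0^n$, $t_0^{n-1}t_1$ and, if $n=3$, $t_0t_1t_2$. Since $\Pf(u^*su)=\det(u)\Pf(s)$, we may assume $a_0=1$. The coefficients are then $1$, $\phi(a_1)$ and $\phi(a_1)\phi(a_2)-\phi(a_1a_2^*)$, and $D$ kills them.

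(b) We may assume $D\neq0$. Let $h$ be maximal with $D(\F^h)\neq0$. Then $D$ induces a non-zero derivation $k[N]^G\to k$, supported in degree $h$, which kills $k[T]^G$. By \eqref{alt}, $K$ has no alternating coordinate. So the proof of (a) applies to the completion of $\gr A$, acting on the completion of $E_x\otimes k[N]$. It shows that this derivation is non-zero on $\phi(a)$ for some homogeneous $a\in\gr A$, necessarily of degree $h/2$. Hence $\mu(J^{h/2})\neq0$ and $h\leqslant2d$. Now if $a+a^*\in J^{d+1}$, then $\pi_2(a+a^*)\in\F^{2d+2}$, and \eqref{id} gives $\mu(a)=0$.
\end{proof}

\subsection{}\label{rules}
Assume from now on that $\mu\neq0$; we look for a contradiction. A primitive idempotent $e$ obeys the following rules.
\begin{enumerate}
\item If $e$ has rank $1$, then $\mu(AeA)=0$.
\item If $e$ has rank at most $3$, then $\mu(e^*Ae)=0$.
\item If $e$ has rank $2$, then $\mu(AeJeA)=0$.
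\item If $e$ has rank $2$ and belongs to a line bundle $\eta$, then $\mu(JeJ)=0$.
\end{enumerate}
In case (1), $\Lambda^2e=0$. In case (2), $\pi_2(a+a^*)=0$ for $a\in e^*Ae$, as it is a combination of Pfaffians of size $4$ of a form pulled back from $e\E_x$. If $e$ has rank $2$, then $\Lambda^2e$ is a projector of rank $1$. This gives $\phi(aca')=\sigma_2(c)\phi(aea')$ for $c\in eAe$, whence (3). It also gives $\phi(aea')\phi(e)=\phi(ae)\phi(ea')$. In case (4), $\phi(e)$ is a unit, so $\phi(aea')\in\m^2$ for $a,a'\in J$.

Self-dual factors with $\beta_i$ not alternating, in particular the line bundles $\eta$, have even multiplicity. The non-repeated factors form a symplectic summand of $E$. If its rank is at least $4$, the rest of $E$ is $0$ or $\eta^{\oplus2}$, and $\mu=0$ by (1) and (2). So its rank is at most $2$. Then \ref{geom} shows that $h^0(\Fr^*F_i)\leqslant1$ for \emph{all} $i$. By the choice of $x$, a section of $\Fr^*M$, for $M\in\mathcal A$, is determined by its value at $x$. Put
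$$\Phi(M)=\{v\in M_x: \Fr^*v\text{ is the value at $x$ of a section of }\Fr^*M\}.$$
This is functorial in $M$, and $\Phi(M)=M_x\cap\Phi(M')$ when $M\subset M'$.

\subsection{}\label{bundle}
A continuous linear form $\nu$ on $A$ with $\nu(a^*)=\nu(a)$ defines a module $A/\{a:\nu(Aa)=0\}$. It is the fibre of a bundle $M_\nu\in\mathcal A$, and is generated by the class $v_\nu$ of $1$. The formula $(av_\nu,cv_\nu)=\nu(a^*c)$ defines a non-degenerate symmetric form on $M_\nu$. Put $M=M_\mu$ and $v=v_\mu$. We claim that
\begin{equation}\label{section}
v\in\Phi(M).
\end{equation}
The diagonal of the form on $M_\nu$ is a section of $\Fr^*M_\nu^*$. It gives $\delta_\nu\in\Phi(M_\nu^*)$ with $\nu(aa^*)=\langle a\delta_\nu,v_\nu\rangle^2$. If $a$ kills every $\delta_\nu$, then every $\nu$ kills $aa^*$, so $aa^*=z+z^*$ for some $z\in A$. In that case $\phi(a)=\tr z$ and $\mu(a)=0$. By linear compactness, $\mu$ already kills the annihilator of finitely many $\delta_\nu$. So there are $M'\in\mathcal A$, $v'\in\Phi(M')$ and a surjection $Av'\to M_x$ sending $v'$ to $v$. Dividing $M'$ by its kernel, we get $M\subset M'$ and $v\in\Phi(M')$. This proves \eqref{section}.

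Let $d$ be maximal with $\mu(J^d)\neq0$; then $J^{d+1}M=0$. By (1), the stable factors of $M$ are repeated. Since $v$ is a generator and $\dim\Phi(F_i)\leqslant1$, we have
$$M/JM=\bigoplus_{i\in\Omega}F_i,\qquad v\equiv\sum_{i\in\Omega}v_i ,$$
where $\Omega$ is a set of indices and $v_i$ is a basis of $\Phi(F_i)$. These $F_i$ are self-dual. We distinguish three cases.

\subsection{}
\emph{Suppose that $m_i\leqslant3$ for all $i\in\Omega$.} Choose primitive idempotents $f_i$ with $f_iv_i=v_i$. For $a\in J^d$ we have
$$\mu(a)=(v,av)=\sum_{i,j\in\Omega}\mu(f_j^*af_i),$$
and the terms with $i=j$ vanish by (2). So $|\Omega|\geqslant2$. Also $d\geqslant1$, since otherwise $M$ is the orthogonal sum of the $F_i$. The repeated factors therefore all have multiplicity $2$. They are two bundles $\eta$, or three bundles $\eta$, or one bundle $\eta$ and a bundle $F$ of rank $2$; in the last two cases $g=2$. Inserting primitive idempotents in a product of two elements of $J$, rules (1), (3) and (4) give $\mu(J^2)=0$. So $d=1$.

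The form embeds $JM$ in $(M/JM)^*$. The class of the extension $M$ is thus a non-zero matrix of classes $\xi_{ij}\in H^1(F_i^*\otimes F_j^*)$. It is symmetric because $\mu(a^*)=\mu(a)$, and its diagonal vanishes by (2). Let $\varsigma_i$ be the section of $\Fr^*F_i$ given by $v_i$. By \eqref{section}, $(\varsigma_i)$ lifts to $\Fr^*M$, so
$$\sum_i\Fr^*\xi_{ij}\cdot\varsigma_i=0\quad\text{for every }j\in\Omega .$$
If $\Omega=\{1,2\}$, we get $\Fr^*\xi_{12}=0$. For two line bundles this contradicts \eqref{ker}. For $\eta$ and $F$ it contradicts \ref{geom}(b), applied to $F\otimes\eta$. For three line bundles, trivializing the $\eta_i^2$ by the $\varsigma_i$, we get $\xi_{12}^2=\xi_{13}^2=\xi_{23}^2$. By \eqref{res} this class is orthogonal to two independent forms. As $g=2$ it vanishes, and \eqref{ker} again gives a contradiction.

\subsection{}
\emph{Suppose that $m_i=4$ for some $i\in\Omega$.} Then $F_i=\eta$, and there is at most one other repeated factor $\eta'$. If it exists, it has multiplicity $2$ and $g=2$. Let $e$ be a primitive idempotent belonging to $\eta$. We may assume $e=e^*$, after replacing it by a limit of polynomials in $e^*e$. Then $e\E_x$ is symplectic of rank $4$, and for $a,u\in eAe$,
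$$\pi_2\bigl(u(a+a^*)u^*\bigr)=\sigma_4(u)\,\pi_2(a+a^*).$$
Apply $D$, with $u=c$ and $u=e+c$ for $c\in eJe$. We obtain $\mu(cac^*)=0$, and then $\mu(ca)=\mu(ac^*)$. The involution is trivial on $eJe/eJ^2e=H^1(\O)^*$. So the tensor
$$\mu_d\in H^1(\O)^{\otimes d},\qquad\mu_d(a_d,\dots,a_1)=\mu(ea_d\cdots a_1)\quad(a_j\in eJe),$$
is invariant under cyclic permutations. If $d=0$, then $\mu(e)=0$ by \ref{gen}(b), and $\mu=0$ by (1) and (2). So $d\geqslant1$.

For $c\in eJ^{d-1}e$, the linear form $(v,c\,\cdot)$ defines a morphism $JM\to\eta$. The push-out of $M$ has a class $(\xi,\xi')\in H^1(\O)\oplus H^1(\eta\otimes\eta')$, which represents the linear form $a\mapsto\mu(ca)$ on $eJ$. Here $\xi'=0$ if $\eta'$ does not occur in $M/JM$. By \eqref{section}, with suitable trivializations,
$$\xi^2=\xi'^2 .$$
By \eqref{ker}, $\xi=0$ implies $\xi'=0$. Moreover $\xi$ lies in a line independent of $c$. If there is no $\eta'$, this is because $h^0(\theta)\leqslant1$. Otherwise $g=2$, and $\langle\xi,\alpha_{\eta\otimes\eta'}\rangle=0$ by \eqref{res}.

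By cyclic invariance, $\mu_d$ is then a multiple of a tensor power $\xi^{\otimes d}$. But $\mu(a^d)=0$ for $a\in eJe$, by \ref{gen}(b). So $\mu_d=0$, and $\mu(eJ^de)=0$ by (1) and (4). All the classes $\xi$ above therefore vanish, and so do the $\xi'$. Using (1) and (4) again, $\mu$ kills $eJ^d$, and by symmetry $J^de$. It kills $(1-e)A(1-e)$ by (1) and (2). This contradicts the definition of $d$.

\subsection{}
\emph{Suppose finally that $E=\eta^{\oplus6}$}, so that $g=2$. After a twist we may assume $\eta=\O$. Then $M/JM=\O$. Define $\mu_d$ as above, with $e=1$. It is non-zero, and invariant under reversal of its arguments.

By \eqref{section} there is a map $M^*\to P$ which is non-zero on the socle $\O$ of $M^*$. The bundle $M_2=(M/J^2M)^*$ is an extension of a trivial bundle by $\O$. Its classes are linearly independent, and vanish in $H^1(P)$. So $JM/J^2M$ has rank at most $h^0(\theta)\leqslant1$. If $d\geqslant2$, then $M_2$ is a non-split extension of rank $2$. It injects into $P$, since an image of rank $1$ would split it, and $P/M_2$ has length $1$. The classes defining $(M/J^3M)^*$ are independent elements of the kernel of $H^1(M_2)\to H^1(P)$, which has dimension at most $1$. So $J^2M/J^3M$ has rank $1$.

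Hence there are $\xi,\xi'\in H^1(\O)$ such that $\mu_d(a_d,\dots,a_1)$ is divisible by $\xi(a_1)$ and by $\xi(a_d)$ if $d\geqslant1$, and by $\xi'(a_2)$ if $d\geqslant2$. For $d\leqslant3$, the tensor $\mu_d$ is thus a multiple of $1$, $\xi$, $\xi\otimes\xi$ or $\xi\otimes\xi'\otimes\xi$. By \ref{gen}(b) it vanishes on the palindromes $1$, $a$, $aa$, $aca$ respectively, so it is zero. Therefore $d\geqslant4$.

Let $a,c,u\in J$, and put $s=u^*u$ and $t=cc^*$. We linearize the Pfaffian Cayley--Hamilton identity $s^3-\pi_1(s)s^2+\pi_2(s)s-\pi_3(s)=0$ in the direction $t$. It shows that $sts+(s^2t+ts^2)$ acts on $\E_x$ as a combination of $1,s,t,s^2,st+ts$ with coefficients in $\m$. Applying the linear map $y\mapsto\pi_1(aya^*)$, whose values lie in $\m$, we get
$$\phi(asc)+\tr(as^2ta^*)\in\m^2 .$$
So $\mu(au^*uc)=0$, which means that $\mu_d$ is alternating in $a_2,\dots,a_{d-1}$. Being divisible by $\xi'(a_2)$, it is divisible by each of $\xi'(a_2),\dots,\xi'(a_{d-1})$. An alternating form in $d-2\geqslant2$ variables with this property is zero.

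This last contradiction shows that $\mu=0$, and $D=0$ by \ref{gen}(a). The forgetful map is therefore unramified. Being finite and injective, it is a closed embedding, and the Theorem is proved. \qed

\end{document}
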